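\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}

\title{Everlasting Chimera States in a Finite Ring of Nonlocally Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of identical oscillators can split into a synchronized arc and a desynchronized one. Abrams and Strogatz solved for this chimera state when the coupling kernel is a cosine, but their solution is statistical and describes infinitely many oscillators. In simulations of finite rings, chimeras wander and finally collapse. Here we prove that the cosine ring has chimeras that never collapse, for every sufficiently large number $N$ of oscillators. They are exact solutions, periodic up to a common rotation of the phases. Their order parameter matches the Abrams--Strogatz profile to within $O(\log N/N)$ for all time, while the pattern creeps around the ring at a quantized speed. This holds for every kernel amplitude $0<A\le1$ and all phase lags slightly below $\pi/2$. For other lags it holds, under explicit nondegeneracy conditions, after the kernel is displaced by $O(\log N/N)$. We make no claim about the stability of these solutions.
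\end{abstract}

\maketitle

\section{Introduction}

\subsection{The chimera state}

Kuramoto and Battogtokh \cite{KB} discovered that identical oscillators on a ring need not behave alike. Those on one arc can lock to a common rhythm while the rest keep slipping past them. Abrams and Strogatz \cite{AS04,AS06} named this pattern the chimera state and found a model in which it can be calculated:
\begin{equation}\label{cont}
\frac{\partial\phi}{\partial t}=\omega-\int_0^{2\pi}G(x-x')\sin[\phi(x,t)-\phi(x',t)+\alpha]\,dx',
\qquad G(x)=\frac{1+A\cos x}{2\pi}.
\end{equation}
Here $0<A\le1$, and we write $\beta=\pi/2-\alpha$. Their chimeras fill a wedge in the $(\beta,A)$ plane, one side of which lies along $\beta=0$.

What one actually simulates is the ring of $N$ oscillators at the sites $x_j=2\pi j/N$,
\begin{equation}\label{finite}
\dot\phi_j=\omega-\frac{2\pi}{N}\sum_{k=1}^N G(x_j-x_k)\sin(\phi_j-\phi_k+\alpha).
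\end{equation}
We refer to \eqref{cont} as the case $N=\infty$.

\subsection{Puzzles}

The solution in \cite{AS06} does not give a phase for every oscillator. It replaces each drifting oscillator by a probability density. And finite rings appear not to sustain it. Simulations show that finite chimeras wander erratically \cite{OWM} and eventually collapse to synchrony, after a time that grows exponentially with $N$ \cite{WO}.

So two questions arise.
\begin{itemize}
\item Does the finite ring \eqref{finite} have even one trajectory that looks like the chimera forever?
\item Does the continuum equation \eqref{cont} have honest smooth solutions that do so, with no statistical averaging?
\end{itemize}

We will answer yes to both. The trick is to let the chimera move. If it creeps around the ring, each oscillator passes through the locked arc once per lap, and there it forgets its past. That turns the drifting oscillators into something we can compute. The difficulty is that a symmetric kernel offers no obvious reason for the pattern to move, and most of our work goes into showing that it can propel itself.

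\subsection{Broader significance}

Chimeras are widely regarded as permanent only in the limit $N=\infty$. Our result shows that the classical chimera is present in the phase space of the finite ring itself, as a family of periodic orbits. No feedback, inertia, noise or higher harmonic is needed.

The result also ties together two objects that have been studied separately. The stationary chimera turns out to be a limit of traveling waves with more and more twists.

\section{Summary of prior results}\label{prior}

We first recall the solution of \cite{KB,AS06}, in a convenient scaling. Angular brackets denote averages over $0\le x\le2\pi$. Go to the frame rotating at frequency $\omega-\Delta$, and write the local order parameter there as
\[
G*e^{i\theta}=\mu w,\qquad \mu=\Delta e^{-i\beta}.
\]
Each oscillator then obeys $\dot\theta=\Delta[1-\re(\bar we^{i\theta})]$. Define
\begin{equation}\label{Z}
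S=\sqrt{1-|w|^2},\qquad Z=\frac{w}{1+S}=\frac{1-S}{\bar w},
\end{equation}
taking the $+i$ square root of a negative number. Where $|w|>1$, the oscillator locks at $e^{i\theta}=Z$. Where $|w|<1$, it drifts with invariant density $S/\{2\pi[1-\re(\bar we^{i\theta})]\}$, and $e^{i\theta}$ has mean $Z$. In either case, call its phase distribution $\rho_x$. Differentiating $\bar wZ^2-2Z+w=0$ gives
\begin{equation}\label{dZ}
dZ=\frac{dw+Z^2\,d\bar w}{2S}.
\end{equation}

Abrams and Strogatz showed that $w=c+a\cos x$ is self-consistent provided
\begin{equation}\label{SC}
\mu c=Z_0,\qquad \mu a=AZ_1,\qquad\text{where } Z_j=\avg{Z\cos^jx}.
\end{equation}
We use the rotational symmetry to make $a$ positive, leaving $c$ complex. Call a solution $(w_*,\Delta_*)$ with $\Delta_*>0$ a \emph{regular chimera} if:
\begin{itemize}
\item[(R1)] $w_*$ never vanishes, and for some $0<x_c<\pi$ we have $|w_*|>1$ on $|x|<x_c$ and $|w_*|<1$ on $x_c<|x|\le\pi$, with $|w_*|'(x_c)\ne0$;
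\item[(R2)] the Jacobian $L$ of \eqref{SC} with respect to $(\re c,\im c,a,\Delta)$ is invertible.
\end{itemize}
The Jacobian exists because (R1) makes $1/S$ integrable. A star will mark quantities evaluated at this chimera.

Later theory has mostly remained at $N=\infty$, using the Ott--Antonsen reduction \cite{OA,Laing} to study existence and stability \cite{O13,O18}. At finite $N$, persistent chimeras have been constructed for small or modular networks \cite{AB} and observed for coupling with a second harmonic \cite{SO}. Periodic and traveling patterns of phase slips have been found numerically in small rings under feedback control \cite{WOS}.

The closest precedents concern moving chimeras. These were seen in simulations with sign-changing kernels \cite{XKK} and asymmetric kernels \cite{BM}. Omel'chenko \cite{O20,O23} computed twisted traveling waves of the Ott--Antonsen equation for an asymmetric cosine kernel, by way of a periodic Riccati equation. Smirnov and Pikovsky \cite{SP} computed smooth, chimera-like traveling phase profiles for coupling with advection. We owe the traveling-wave viewpoint to these papers. Our solvability condition is also a relative of the adjoint reduction of Mircheski and Nakao \cite{MN}. As far as we know, no earlier work proves that a finite ring \eqref{finite} follows a stationary chimera for all time.

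\section{Setting the chimera in motion}

We look for solutions of \eqref{cont} or \eqref{finite} of the form
\begin{equation}\label{wave}
\phi(x,t)=(\omega-\Delta)t+\theta(x-Vt),\qquad \theta(x+2\pi)=\theta(x)-2\pi n,
\end{equation}
with $\phi_j(t)=\phi(x_j,t)$ in the finite case. All phase differences are then periodic modulo $2\pi$, with period $2\pi/V$. Put $z=e^{i\theta}$ and $s=V/\Delta$. Substitution shows that \eqref{wave} is an exact solution if
\begin{align}
-s\theta'&=1-\re(\bar Wz),\label{ode}\\
\mu W&=G_N*z,\label{field}
\end{align}
where $(G_N*z)(x)=\frac{2\pi}{N}\sum_kG(x_k)z(x-x_k)$ and $G_\infty=G$.

Let $s_*=\avg{\re S_*}$, so that $\Delta_*s_*$ is the mean drift frequency in the chimera. We say that a regular chimera is \emph{realized} if there are constants $n_0$ and $C$ with the following property. For every $n\ge n_0$ and every $N$ with $Cn\log n\le N\le\infty$, there is an exact solution \eqref{wave}, with $\theta$ real analytic, such that:
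\begin{itemize}
\item[(i)] $|\Delta-\Delta_*|\le C/n$ and $|V-\Delta_*s_*/n|\le C/n^2$;
\item[(ii)] at all sites and all times, the local order parameter is within $C/n$ of $e^{i(\omega-\Delta)t}\mu_*w_*(x-Vt)$;
\item[(iii)] as $n\to\infty$, the empirical distribution of the pairs $(x_j-Vt,\ \phi_j-(\omega-\Delta)t)$ on the torus converges weakly to $\rho_x(d\theta)\,dx/2\pi$, uniformly in $t$ and $N$.
\end{itemize}
In words, both the locked and the drifting oscillators are distributed just as in the statistical solution. Choosing $n=\lfloor N/(C\log N)\rfloor$ gives the accuracy quoted in the abstract.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $0<A\le1$ there is a $\beta_0(A)>0$ such that, for each $0<\beta<\beta_0(A)$, Eq.~\eqref{SC} has a regular chimera and this chimera is realized.}

\medskip
The chimera in question lies on the branch that is born from modulated drift at $\beta=0$, the one seen in the simulations of \cite{AS06}. Our second result applies on either branch, anywhere in the wedge. It involves the number
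\begin{equation}\label{M}
M=\avg{\frac{Z_*^2\sin^2x}{S_*}}.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Suppose a regular chimera has $\re(\mu_*\bar M)\ne0$. Then there is a real number $b$ such that the chimera is realized when $G(x)$ is replaced by $G(x-\delta)$, with $\delta=bs_*/n$.}

\section{Oscillators in a slowly moving field}

First we solve \eqref{ode} in a prescribed field close to the chimera's. Fix $K>0$ and a compact interval $I\subset(0,1)$, and take
\begin{equation}\label{w}
w=c+a\cos x+i\eta\sin x,\qquad |c-c_*|,\ |a-a_*|,\ |\eta|\le K/n.
\end{equation}
We trade the speed for a parameter $\nu\in I$ by the rule
\begin{equation}\label{BS}
s=\frac{\avg{\re S(w)}}{n+\frac12-\nu}.
\end{equation}
This is a Bohr--Sommerfeld condition. Equation \eqref{ode} is equivalent to a Schr\"odinger equation in which $s$ is Planck's constant, the drifting arc is a well, and the locked arc is a barrier. The parameter $\nu$ locates us within the $n$th spectral gap.

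\medskip\noindent\textbf{Lemma 1.} \emph{For large $n$, Eq.~\eqref{ode} with $W=w$ has a solution with $\theta(x+2\pi)=\theta(x)-2\pi n$, for which $z$ depends continuously on the parameters. On compact parts of the locked arc, $z\to Z_*$. For every smooth periodic $\varphi$,}
\begin{equation}\label{expand}
\avg{\varphi z}=\avg{\varphi Z(w)}+s\,\mathcal E_\nu(\varphi)+o(s),
\end{equation}
\emph{uniformly in the parameters, where $z_c=w_*(x_c)$ and}
\begin{equation}\label{E}
\mathcal E_\nu(\varphi)=i\PV\avg{\frac{\varphi Z_*'}{S_*}}
+z_c\left\{\varphi(x_c)\left[\frac14-\nu-\frac i\pi\log(2\sin\pi\nu)\right]+\frac{\varphi(-x_c)}4\right\}.
\end{equation}

The principal value describes the lag of the oscillators behind the moving field. The dependence on $\nu$ comes entirely from the point $x_c$, where they stop drifting and are recaptured.

\medskip\noindent\textbf{Lemma 2.} \emph{If $h$ is continuous and periodic with $|h|\le n^{-4}$, then this solution persists for $W=w+h$. It changes by $O(n^{-7/3})$ and depends continuously on $h$ and the parameters. In particular, \eqref{expand} still holds.}

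\medskip
Both lemmas are proved in Appendix \ref{appA}.

\section{Perturbation theory}

Now we make the field self-consistent. We treat both theorems at once, with $b=0$ for the undisplaced kernel.

For $N\ge4$ we have $G_N*z=G*z+\mathcal R_Nz$. The aliasing operator $\mathcal R_N$ multiplies the $k$th Fourier coefficient by a number of modulus at most $1$. That number vanishes unless $|k|\ge N-1$ and $k\equiv0,\pm1\pmod N$. Set $\mathcal R_\infty=0$. With $W=w+h$, Eq.~\eqref{field} will hold if
\begin{equation}\label{h}
\mu h=\mathcal R_Nz
\end{equation}
and if the function
\[
\mu w(x+\delta)-\avg z-A\avg{z\cos x}\cos x-A\avg{z\sin x}\sin x=F_0+F_1\cos x+F_2\sin x
\]
vanishes.

\subsection{The balance condition}

Let $\xi=n(c-c_*,a-a_*,\Delta-\Delta_*)\in\mathbb R^4$, and suppose $|\xi|,|n\eta|\le K$. By parity, $\eta$ and $\delta$ enter only $F_2$ at first order, and $\xi$ enters only $F_0$ and $F_1$. Since $ns\to s_*$, the lemmas give
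\begin{equation}\label{even}
n(F_0,F_1)=L\xi-s_*\bigl(\mathcal E_\nu(1),A\mathcal E_\nu(\cos)\bigr)+o(1).
\end{equation}

For $F_2$, integrate the second equation in \eqref{SC} by parts and use \eqref{dZ}:
\begin{equation}\label{parts}
\mu_*=A\avg{\frac{(1+Z_*^2)\sin^2x}{2S_*}}.
\end{equation}
Also by \eqref{dZ}, $\partial_\eta Z=i(1-Z_*^2)\sin x/(2S_*)$. Hence the coefficient of $\eta$ in $F_2$ is $i\mu_*-A\avg{\partial_\eta Z\,\sin x}=iAM$. The displacement contributes $-\delta\mu_*a_*=-\delta AZ_1$, with $Z_1$ evaluated at the chimera. So
\begin{equation}\label{odd}
nF_2=A\bigl\{iMn\eta-s_*[\mathcal E_\nu(\sin)+bZ_1]\bigr\}+o(1).
\end{equation}

Equation \eqref{even} can be solved for $\xi$. But \eqref{odd} is a complex equation and $\eta$ is real, so one condition is left over: $P_b(\nu)=\re\{[\mathcal E_\nu(\sin)+bZ_1]\bar M\}$ should vanish. Define
\begin{equation}\label{Q}
Q=\frac{a_*}2\PV\avg{\frac{(1+Z_*^2)\sin^2x}{S_*^2}},\qquad m=M\bar z_c .
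\end{equation}
The principal-value term of $\mathcal E_\nu(\sin)$ equals $-iQ$, and therefore
\begin{equation}\label{P}
P_b(\nu)=\im(Q\bar M)+b\re(Z_1\bar M)-\sin x_c\left[\nu\re m+\frac{\im m}{\pi}\log(2\sin\pi\nu)\right].
\end{equation}
One can think of $P_b$ as the net force on the pattern.

\medskip\noindent\textbf{Proposition.} \emph{If $P_b$ takes both signs on $(0,1)$, the chimera is realized with the kernel $G(x-bs_*/n)$.}

\medskip
The next three subsections prove this. Note that the hypothesis forces $M\ne0$. Choose $I$ so that $P_b$ has opposite signs at its ends.

\subsection{Taming the lattice}

Let $\mathcal H$ be the set of periodic functions $h$ that are holomorphic in the strip $|\im x|<\kappa/n$, with $|h|\le1$ there and $|h|\le n^{-4}$ on the real axis. It is convex, and by Montel's theorem it is compact in the supremum norm on the real axis.

For $h\in\mathcal H$, Eq.~\eqref{ode} is the Riccati equation
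\[
-sz'=iz-\tfrac i2\left[W(x)+\overline{W(\bar x)}\,z^2\right],
\]
whose coefficients are holomorphic and uniformly bounded in the strip. On the real axis $|z|=1$. If the constant $\kappa$ is small, integrating in the imaginary direction extends $z$ to the strip with $|z|\le2$ and $|z'|\le Cn$. Parseval's identity then gives
\[
\sum_k k^2|\hat z_k|^2e^{2\kappa|k|/n}\le Cn^2 .
\]
The sum of $k^{-2}$ over the modes retained by $\mathcal R_N$ is $O(N^{-2})$. So the Cauchy--Schwarz inequality yields
\[
|\mathcal R_Nz|\le\frac{Cn}N\ \text{ in the strip},\qquad
|\mathcal R_Nz|\le\frac{Cn}Ne^{-\kappa(N-1)/n}\ \text{ on the real axis}.
\]
Thus $\mu^{-1}\mathcal R_Nz\in\mathcal H$ once $N$ exceeds a suitable constant times $n\log n$.

\subsection{Closing the loop}

Consider the following continuous map on the set $|\xi|\le K$, $|n\eta|\le K$, $\nu\in I$, $h\in\mathcal H$:
\begin{align*}
\xi&\mapsto\xi-L^{-1}n(F_0,F_1), &
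n\eta&\mapsto n\eta-\frac{\im(nF_2\bar M)}{A|M|^2},\\
\nu&\mapsto\Pi_I\bigl[\nu\pm\re(nF_2\bar M)\bigr], &
h&\mapsto\mu^{-1}\mathcal R_Nz .
\end{align*}
Here $\Pi_I$ takes a number to the nearest point of $I$.

By \eqref{even} and \eqref{odd}, the new values of $\xi$ and $n\eta$ are bounded by a constant independent of $K$, plus $o(1)$. So if we fix $K$ large and then take $n$ large, the map sends this compact convex set into itself. Schauder's theorem supplies a fixed point.

Moreover, $\re(nF_2\bar M)=-As_*P_b(\nu)+o(1)$. We can therefore choose the sign $\pm$ so that both ends of $I$ are pushed inward. The fixed point then has $\nu$ in the interior of $I$, which forces $\re(nF_2\bar M)=0$. Hence $F_0=F_1=F_2=0$ and \eqref{h} holds. We have an exact solution, and it satisfies (i) and (ii).

\subsection{The distribution of the phases}

To check (iii), take a smooth test function $f(x,\theta)$ on the torus. Since $|\theta'|\le Cn$, its average over the $N$ oscillators differs from $\avg{f(x,\theta(x))}$ by $O(n/N)$, at all times. On compact parts of the locked arc, $z\to Z_*$, as required.

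On a compact part of the drifting arc, let $\bar f(x)=\int f\,d\rho_x$. The density of $\rho_x$ is inversely proportional to the velocity, so there is a smooth $g$, periodic in $\theta$, with
\[
[1-\re(\bar w_*e^{i\theta})]\,\partial_\theta g=f-\bar f .
\]
By \eqref{ode}, $f-\bar f=-s\frac{d}{dx}g(x,\theta(x))+O(1/n)$ along our solution, and this integrates to $O(1/n)$. Small neighborhoods of $\pm x_c$ contribute arbitrarily little. This proves the Proposition.

Theorem 2 follows at once. Its hypothesis gives $m\ne0$, so $P_0$ is not constant. It also gives $\re(Z_1\bar M)\ne0$, because $Z_1=\mu_*a_*/A$. So some value of $b$ makes $P_b$ change sign.

\section{Self-propulsion near the birth of the chimera}\label{birth}

For Theorem 1 we must show that $P_0$ changes sign unaided. We drop the stars and write
\[
w=e^{i\gamma}+a(\cos x-\tau),\qquad \tau=\cos x_c ,
\]
so that $c=e^{i\gamma}-a\tau$ and $z_c=e^{i\gamma}$. With $\zeta=\sqrt{\tau-\cos x}$ we have
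\[
S=\zeta\sqrt{a(2\cos\gamma-a\zeta^2)} .
\]
For $0<a<1/2$ and small $\gamma$, then, $Z$ is an analytic function of $(a,\gamma,\zeta)$. Eliminating $\mu$ from \eqref{SC} leaves the single complex equation
\[
E(a,\gamma,\tau)\equiv aZ_0-AcZ_1=0 .
\]

\subsection{The branch}

The chimera is born at $\tau=1$, $\gamma=0$ \cite{AS06}. There everything is real and $c=1-a$. Appendix \ref{appB} shows that for every $0<A\le1$ there is such a birth point with $0<a<1/3$ and $\partial_aE\ne0$.

Let $H=1/(1+S)$ and $H_j=\avg{H\cos^jx}$, evaluated at birth. Integration by parts gives
\begin{equation}\label{H1}
H_1=a\avg{\frac{ZH\sin^2x}{S}}>0 .
\end{equation}
At birth, $\partial_\gamma Z=iH$ and $\mu c=cH_0+aH_1$. Hence
\begin{equation}\label{Egamma}
\partial_\gamma E=i(aH_0-AcH_1-AZ_1)=-iH_1\frac{Ac^2+a^2}{c}.
\end{equation}
So $\partial_aE$ is real, $\partial_\gamma E$ is imaginary, and neither vanishes. Both are continuous up to $\tau=1$. The implicit function theorem gives a continuous branch $(a(\tau),\gamma(\tau))$, on which (R1) holds for $\tau$ slightly below $1$.

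Let $\ell=|\log(1-\tau)|$. Differentiating an average with respect to $\tau$ costs at most a factor $\avg{1/|\zeta|}=O(\ell)$, so $a'$ and $\gamma'$ are $O(\ell)$. Next, \eqref{Z} and \eqref{SC} give
\[
1-\avg S=\avg{\bar wZ}=\mu(|c|^2+a^2/A),
\qquad\text{whence}\qquad
\tan\beta=\frac{\im\avg S}{1-\re\avg S}.
\]
The substitution $\cos x=\tau+(1-\tau)y$ shows that $\im\avg S$ is $1-\tau$ times a smooth positive function of $(a,\gamma,\tau)$. Therefore $d\beta/d\tau$ tends to a negative constant as $\tau\to1$, and every small $\beta>0$ occurs on the branch.

This also proves (R2). A null vector of $L$ would be tangent to the branch and would leave $\beta$ unchanged, so it must be zero.

\subsection{The sign of the force}

We need the imaginary parts of $Z_j$, $M$ and $Q$ as $x_c\to0$. These quantities and their $\gamma$-derivatives are continuous up to $\tau=1$. For $Q$, this is seen by writing the integrand as $\mathcal Q(\zeta)\sin^2x/\zeta^2$ with $\mathcal Q$ analytic, subtracting $\mathcal Q(0)$, and using $\PV\avg{\sin^2x/\zeta^2}=\tau$.

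To first order, then, each imaginary part is the sum of a term linear in $\gamma$ and its value at $\gamma=0$. The latter comes only from the locked arc, where $S\sim i\sqrt{a(x_c^2-x^2)}$ and $\im Z\sim-|S|$. Put $\epsilon=x_c^2/(4\sqrt a)$. The locked arc contributes $\epsilon+o(\epsilon)$ to $\avg{\sin^2x/|S|}$ and $a\epsilon+o(\epsilon)$ to $\avg{|S|}$. Using \eqref{H1}, we find, with errors $o(\epsilon+|\gamma|)$,
\begin{equation}\label{ims}
\im Z_j=\gamma H_j-a\epsilon,\qquad
\im M=\frac{2\gamma H_1}{a}-\epsilon,\qquad
\im Q=\gamma Q_1+a\epsilon .
\end{equation}
Here
\[
Q_0=\avg{\frac{H(1+\cos x)}{1+w}},\qquad Q_1=\avg{\frac{ZH(1+\cos x)}{1+w}}
\]
are the values of $Q$ and $-i\partial_\gamma Q$ at birth.

By \eqref{Egamma} and \eqref{ims}, the equation $\im E=0$ reads
\[
\gamma H_1\frac{Ac^2+a^2}{c}=a\epsilon(Ac-a)+o(\epsilon+|\gamma|).
\]
Since $a+c=1$ at birth, this says that $\gamma H_1=a\epsilon(1-\lambda)+o(\epsilon)$, where $\lambda=a/(Ac^2+a^2)$. Substituting in \eqref{ims} gives $\im(Q\bar M)=\epsilon T+o(\epsilon)$, with
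\begin{equation}\label{T}
T=aM+(1-\lambda)\frac{aM}{H_1}Q_1-(1-2\lambda)Q_0
\end{equation}
evaluated at birth. Appendix \ref{appB} proves that $T>0$ for all $0<A\le1$.

Finally, $\im m=O(x_c^2)$, and $\re m$ tends to the positive value of $M$ at birth. So \eqref{P} gives
\[
P_0(x_c^2)=\epsilon T+o(\epsilon)>0,\qquad
P_0(\tfrac12)=-\tfrac12Mx_c+o(x_c)<0
\]
for all small $x_c$. The Proposition applies with $b=0$, and Theorem 1 is proved.

\section{Discussion}

We have upgraded the statistical solution of Abrams and Strogatz to exact solutions of the oscillator equations, for finite as well as infinite $N$, and without assuming that $A$ is small. In particular, collapse is not the fate of every chimera on a finite ring.

This does not contradict the simulations in \cite{WO}, which concern typical initial conditions. We have not determined whether our orbits attract their neighbors. They may well be saddles embedded in the chaotic transient. In that case they would be natural building blocks for a theory of its wandering and its lifetime.

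They also differ from a typical simulated chimera in its fine structure. The drifting arc is tightly wound, with about $n$ turns, and is not random. And because the pattern travels, all oscillators share the same frequency when averaged over a full lap. So these states are not weak chimeras in the sense of \cite{AB}.

Another limitation is that we have not computed $\beta_0(A)$. With an exactly symmetric kernel, Theorem 1 covers only the part of the wedge next to $\beta=0$. Elsewhere, \eqref{P} is an explicit test, and where it fails our construction needs the small displacement of Theorem 2. Whether the symmetric ring has everlasting chimeras of some other kind there remains open.

\appendix

\section{Passage through the turning points}\label{appA}

\subsection{A linear equation}

Write $w=re^{i\Psi}$. By (R1), $w_*$ traces a segment that avoids the origin, so $\Psi$ is periodic. Put
\[
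D=1+s\Psi',\qquad p=\frac{D+r}2,\qquad q=\frac{D-r}2,\qquad \tilde S=\sqrt{D^2-r^2}.
\]
We use the classical Pr\"ufer substitution. Let $(y_1,y_2)$ be a nonzero real solution of
\begin{equation}\label{lin}
sy_1'=py_2,\qquad sy_2'=-qy_1,
\end{equation}
and let $Y=y_1-iy_2$. Then $sY'=\frac i2(DY-r\bar Y)$. It follows that $\theta=\Psi-2\arg Y$ solves \eqref{ode}, and that
\begin{equation}\label{key}
\bar wz=D+2is(\log Y)'.
\end{equation}

The function $q$ has two simple zeros $x_-<x_+$ in $[0,2\pi]$, which tend to $x_c$ and $2\pi-x_c$. It is positive between them. Because the zeros are simple,
\begin{equation}\label{Stilde}
\tilde S=S+s\Psi_*'/S_*+o(s)\quad\text{in }L^1 .
\end{equation}
The function $\Psi_*'/S_*$ is odd, so \eqref{BS} gives
\[
\Phi\equiv\frac1{2s}\int_{x_-}^{x_+}\tilde S\,dx=\pi\left(n+\tfrac12-\nu\right)+o(1).
\]

\subsection{The periodic solution}

We use the turning-point theorem of Olver \cite[Ch.~11, Theorem 3.1]{Olver}, applied to $s^2(y_1'/p)'+qy_1=0$ with $\int p\,dx$ as independent variable. On a compact interval containing just one of the points $x_\pm$, define the smooth function $\zeta$ by $\zeta\zeta'^2=-pq$ and $\zeta(x_\pm)=0$. Let $X=s^{-2/3}\zeta$. The theorem provides solutions
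\[
\mathcal A_\pm=\sqrt{2\pi}\,s^{-1/6}\Bigl(\frac p{|\zeta'|}\Bigr)^{1/2}[\Ai(X)+\varepsilon_1],\qquad
\mathcal B_\pm=\sqrt{2\pi}\,s^{-1/6}\Bigl(\frac p{|\zeta'|}\Bigr)^{1/2}[\Bi(X)+\varepsilon_2].
\]
The errors and their $X$-derivatives are $O(s)$ times the envelopes of the corresponding Airy functions and their derivatives. The bounds are uniform here, since $p$ and $q$ converge smoothly.

Inside the drifting arc, $\mathcal A_+=\sqrt2\,(p/q)^{1/4}\cos\varpi+o(1)$, where
\[
\varpi=\frac1{2s}\int_x^{x_+}\tilde S\,dx'-\frac\pi4 .
\]
Comparing values and derivatives with those of $\mathcal A_-$ and $\mathcal B_-$ at $x=\pi$ gives
\begin{equation}\label{connect}
(-1)^n\mathcal A_+=[\cos\pi\nu+o(1)]\mathcal A_-+[\sin\pi\nu+o(1)]\mathcal B_- .
\end{equation}

Let $U=-\sqrt{|q(0)|/p(0)}$. At $x=2\pi$, the slopes $y_2/y_1$ of $\mathcal A_+$ and $\mathcal B_+$ are $U+o(1)$ and $-U+o(1)$. So any solution whose slope there lies in a small fixed interval about $U$ is proportional to $\mathcal A_+$ plus an exponentially small multiple of $\mathcal B_+$. By \eqref{connect}, and because $\sin\pi\nu$ is bounded below on $I$, its slope at $x=0$ is $U+o(1)$.

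The interval of slopes is thus mapped into itself, and there is a fixed point. It gives a real Floquet solution, which shrinks by an exponentially small factor over each period. The multiplier is simple, so $z$ is periodic and continuous in the parameters.

We normalize this solution to be $\mathcal A_+$ plus a multiple of $\mathcal B_+$. Since its slope at $2\pi$ is $U+o(1)$, the second term is negligible throughout. On compact parts of the locked arc its slope is $-\sqrt{|q|/p}+o(1)$, which means that $z\to Z_*$.

To find the winding number, count the zeros of $y_1$. By \eqref{lin}, $\arg Y$ increases by $\pi$ from each zero to the next. For large $j$, the $j$th zero of $\cos\pi\nu\Ai+\sin\pi\nu\Bi$ lies at
\[
\tfrac23|X|^{3/2}=\pi\left(j-\nu-\tfrac14\right)+o(1),\qquad 0\le\nu<1,
\]
by the asymptotics of the Airy phase function \cite[Sec.~9.8]{DLMF}. In the middle of the arc, then, the $j$th zero from the right has $\varpi\approx\pi(j-\frac12)$. The $j$th from the left has $\varpi\approx\pi(n+\frac12-j)$. So there are exactly $n$ zeros, and $\theta(2\pi)=\theta(0)-2\pi n$.

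\subsection{Proof of the expansion}

On $[0,2\pi]$, define the continuous function
\[
\mathcal L=\log Y-\frac i{2s}\int_{x_+}^x\tilde S\,dx',
\qquad\text{and let}\qquad
\mathcal L_0=\frac12\log\frac{1+S_*}{|S_*|}.
\]
The Airy asymptotics, with the branch of the logarithm fixed by the count of zeros, give
\begin{equation}\label{Lasym}
\mathcal L-\mathcal L_0=o(1)+
\begin{cases}
0,& x_+<x\le2\pi,\\
\frac{i\pi}4+\log\bigl(1+|Z_*|e^{2i\varpi}\bigr),& x_-<x<x_+,\\
J,& 0\le x<x_-,
\end{cases}
\end{equation}
uniformly away from $x_\pm$. Here $J=\log(2\sin\pi\nu)+i\pi(\frac12-\nu)$.

Near the turning points we need only crude bounds. Let $\varrho$ be the larger of $s^{2/3}$ and the distance from $x$ to $\{x_-,x_+\}$. An Airy solution and its derivative never vanish together. So the same approximations show that the vector
\[
(\varrho^{1/4}y_1,\ \varrho^{-1/4}y_2)\,\exp\Bigl(\frac1{2s}\int_{x_+}^x\im\tilde S\,dx'\Bigr)
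\]
has length between two positive constants. Together with the count of zeros, this gives
\begin{equation}\label{bounds}
C^{-1}\varrho^{1/4}\le|e^{\mathcal L}|\le C\varrho^{-1/4},\qquad|\im\mathcal L|\le C .
\end{equation}
Hence $\mathcal L$ is uniformly integrable. The oscillating logarithm in \eqref{Lasym} tends weakly to zero, as one sees by expanding it in powers of $|Z_*|e^{2i\varpi}$ and integrating each term by parts.

Now put $\chi=\varphi/\bar w$. By \eqref{key} and \eqref{Stilde},
\[
\avg{\varphi z}=\avg{\chi(D-\tilde S)}+2is\avg{\chi\mathcal L'}
=\avg{\varphi Z(w)}+s\avg{\chi_*\Psi_*'(1-1/S_*)}+2is\avg{\chi\mathcal L'}+o(s).
\]
Integrate the last term by parts and use \eqref{Lasym}:
\[
\int_0^{2\pi}\chi\mathcal L'\,dx=\PV\int_0^{2\pi}\chi_*\mathcal L_0'\,dx-J\chi_*(x_c)+\frac{i\pi}4\bigl[\chi_*(x_c)-\chi_*(-x_c)\bigr]+o(1).
\]
Differentiating \eqref{Z} shows that
\[
\frac{i\bar w_*Z_*'}{S_*}=\Psi_*'\Bigl(1-\frac1{S_*}\Bigr)+2i\mathcal L_0' .
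\]
Also $\chi_*(\pm x_c)=z_c\varphi(\pm x_c)$. Collecting terms gives \eqref{expand} and \eqref{E}, which completes the proof of Lemma 1.

\subsection{Proof of Lemma 2}

Add a periodic correction $\psi$ to $\theta$. By \eqref{key}, $\im(\bar wz)=2s(\log|Y|)'$. So Eq.~\eqref{ode} with $W=w+h$ becomes
\[
-s\bigl(|Y|^2\psi\bigr)'=|Y|^2g,
\]
where $g=O(|h|+\psi^2)$ and $\partial_\psi g=O(|h|+|\psi|)$. For periodic $\psi$, this is equivalent to
\[
\psi(x)=\frac1s\int_x^\infty\frac{|Y(x')|^2}{|Y(x)|^2}\,g(x')\,dx' .
\]
By \eqref{bounds} and $\im\tilde S\ge0$, the ratio in the integrand is at most $Cs^{-2/3}$, and it decays geometrically from one period to the next. The integral operator therefore has norm $O(n^{5/3})$. When $|h|\le n^{-4}$, the right side is a contraction on a ball of radius $O(n^{-7/3})$, with Lipschitz constant $O(n^{-2/3})$. The lemma follows.

\section{The newborn chimera}\label{appB}

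At birth, $w=1-2\sigma^2$ with $\sigma=\sqrt a\sin(x/2)$. Let $u=\sigma/\sqrt{1-\sigma^2}$, which lies in $[0,1]$ for $a\le1/2$. Then
\[
Z=\frac{1-u}{1+u},\qquad H=\frac{1+Z^2}2=\frac{1+u^2}{(1+u)^2},\qquad
\frac{a\sin^2x}S=(1+\cos x)u .
\]
Write $\avg f_+=\avg{(1+\cos x)f}$, which is also a probability average. Equations \eqref{M} and \eqref{parts} (the latter being an identity for $AZ_1/a$) become
\[
aM=\avg{Z^2u}_+,\qquad Z_1=\avg{Hu}_+ .
\]
We will need the elementary integrals
\[
\avg\sigma=\frac{2\sqrt a}\pi,\qquad
\avg\sigma_+=\frac{4\sqrt a}{3\pi},\qquad
\avg{\sigma^2}_+=\frac a4,\qquad
\avg u=\frac1\pi\log\frac{1+\sqrt a}{1-\sqrt a}.
\]
Also, $Hu=\sigma/[\sqrt{1-\sigma^2}+2\sigma(1-\sigma^2)]$. The denominator is concave, and it is at least $1+\sigma$ at both $\sigma=0$ and $\sigma=9/16$. Hence
\begin{equation}\label{Hu}
\frac\sigma{1+2\sigma}\le Hu\le\frac\sigma{1+\sigma}\qquad(0\le\sigma\le9/16).
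\end{equation}

\subsection{Existence and nondegeneracy}

The equation $E=0$ says that $A$ equals
\[
\hat A(a)=\frac{aZ_0}{(1-a)Z_1}.
\]
Consider $0<a\le(9/16)^2$, where $\avg u<0.406<\sqrt2-1$. By \eqref{Hu}, $\hat A\to0$ as $a\to0$. At the other end, Jensen's inequality and \eqref{Hu} give
\[
Z_0\ge\frac{1-\avg u}{1+\avg u}>0.422,\qquad Z_1\le\frac3{4\pi+3}<0.193 .
\]
So there $\hat A>\frac{81}{175}\cdot\frac{0.422}{0.193}>1$.

Let a dot denote $a\,\partial_a$. Then $\dot u=u(1+u^2)/2$, $\dot Z=-Hu$ and $\dot H\le0$. Since $1+u^2\le1/(1-a)$, we get $\dot Z_1/Z_1\le1/[2(1-a)]$, and therefore
\[
2(1-a)Z_0\,\frac{\dot{\hat A}}{\hat A}\ge Z_0-2(1-a)\avg{Hu}
\ge\avg{\frac2{(1+u)^2}}-1\ge\frac2{(1+\avg u)^2}-1>0 .
\]
Thus each $0<A\le1$ has exactly one birth point in this range, and at that point $\partial_aE=(1-a)Z_1\hat A'(a)>0$.

\subsection{Positivity of $T$}

First we show that
\begin{equation}\label{lam}
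\frac{3a}{2(1+a)}\le\lambda\le1 .
\end{equation}
From $A=\hat A(a)$ we have
\[
\lambda=\frac{Z_1}{cZ_0+aZ_1}=\frac{Z_1}{1-\avg S}.
\]
The upper bound follows because $Z_1\le Z_0$.

For the lower bound, suppose first that $a\ge1/7$. Since $A\le1$, we have $\lambda\ge a/(1-2a+2a^2)$. This suffices, because $6a^2-8a+1\le0$ on $[1/7,1/2]$.

Now suppose that $a\le1/7$. By \eqref{Hu} and the Cauchy--Schwarz inequality,
\[
Z_1\ge\frac{\avg\sigma_+^2}{\avg{\sigma+2\sigma^2}_+}=\frac{4\sqrt a}{3\pi\left(1+\frac{3\pi}8\sqrt a\right)} .
\]
Also $\avg S\ge\frac4\pi\sqrt{a(1-a)}\ge\frac{3\pi}8\sqrt a$, because $3\pi^2<32\sqrt{6/7}$. Since $9\pi^2/64>4/3$, these bounds give
\[
\lambda\ge\frac{4\sqrt a}{3\pi\left(1-\frac43a\right)} .
\]
The function $\frac32\sqrt a\,(1-\frac43a)/(1+a)$ increases on $[0,1/7]$, and its final value is less than $0.41<4/(3\pi)$. This proves \eqref{lam}. In particular, $\lambda\ge a$.

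Next, by \eqref{M} and \eqref{H1}, $aM/H_1$ is the mean of $w$ with weight $ZH\sin^2x/S$. The factor $ZH/S$ increases with $\cos x$, so this mean is at least $c=1-a$. Writing $\Gamma=Q_0-Q_1$, we obtain from \eqref{T} and \eqref{lam}
\[
T\ge[\lambda(1+a)-a]\,Q_1+2\lambda\Gamma-(\Gamma-aM)\ge a\left(\tfrac12Q_1+2\Gamma\right)-(\Gamma-aM).
\]
In terms of $u$,
\[
Q_1=\avg{\frac{(1+u^2)^2(1-u)}{2(1+u)^3}}_+,\qquad
\Gamma=\avg{\frac{u(1+u^2)^2}{(1+u)^3}}_+ .
\]
For $0\le u\le1$ we have $(1+u^2)(1+3u)\le(1+u)^3\le1+7u$. Consequently,
\[
\Gamma-aM=\avg{\frac{u^2(1+3u-u^2+u^3)}{(1+u)^3}}_+\le\avg{\frac{u^2}{1+u^2}}_+=\avg{\sigma^2}_+=\frac a4,
\]
whereas
\[
\tfrac12Q_1+2\Gamma=\avg{\frac{(1+u^2)^2(1+7u)}{4(1+u)^3}}_+>\frac14 .
\]
Hence $T>0$.

\end{document}
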